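# Friction on coated surfaces: How much can the substrate matter?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact range of the damping coefficient of a small probe on a viscoelastic coating when the substrate is only known to be passive. The bounds include longitudinal and transverse waves, hold at every thickness and frequency, and are attained. For coatings much thinner than the phonon wavelength, they yield three depths, set by the probe size $l$ and the quality factor $Q$. A substrate can lower friction from a depth $l$, raise its average over a frequency band from a depth $Ql$, and raise it at a single frequency from a depth $Q^2l$. The last two depths carry a logarithm, and we find their optimal prefactors. We also show that flexural waves add 41% to the reported surface-wave damping on a freestanding film.

---

Part of the friction on a nanoscopic probe is due to the phonons it excites [1–3], so friction is not a property of the surface alone. It changes with the number of atomic layers in a sample [4], with phonon absorption at the lower boundary [5], and with the thickness of the top layer of a superlattice [6].

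Lee, Weber, Volkert and Krüger [7] analyzed such effects for a Kelvin–Voigt coating of thickness $d$. They derived asymptotes for a rigid substrate and for a freestanding coating, and identified $l$, $Ql$ and the wavelength $\lambda$ as saturation lengths. They treated intermediate cases numerically, mainly for transverse waves, using homogeneous substrates with the density and quality factor of the coating. These cases were seen to lie between the two limits. A real sample, however, continues with buffer layers, glue and a holder, which are rarely characterized. The reach of friction is therefore a question about all substrates at once.

Here we answer this question with optimal bounds. The rigid substrate turns out to be an asymptotically exact lower bound, whereas the freestanding coating is not an upper bound. Our method builds on Weyl's limit circle [8], on variational principles for lossy bodies [9,10], and on passivity bounds at one frequency [11] and over a band [12,13]. The new results are the optimal friction bounds and the depths they imply. Derivations are given in the Supplementary Material (SM).

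Consider the probe of Ref. [7], oscillating along $x$ with time dependence $e^{-i\omega t}$. To leading order in its coupling strength $\kappa$, the damping coefficient is

$$\Gamma=\frac{A}{\omega}\,\mathrm{Im}\,\chi,\qquad \chi=f\cdot u\big|_{z=0},\qquad f=\frac{e^{-r_\parallel^2/l^2}}{\pi l^2}\,\hat e_x .\tag{1}$$

Here $A=(\pi\kappa n_{\rm A}l^2)^2$, $n_{\rm A}$ is the number of surface atoms per area, and $u$ is the displacement caused by the traction $f$. A dot between fields on a plane includes integration over that plane, without complex conjugation.

The coating fills $-d<z<0$. It has density $\rho$, shear modulus $\mu(1-i\omega\tau)$ and a real Poisson ratio $-1<\nu<1/2$. Ref. [7] uses $\nu=1/4$. We write $Q=1/(\omega\tau)$ and $k_0=\omega\sqrt{\rho/\mu}=2\pi/\lambda$.

Let $b$ be the displacement of the interface $z=-d$, and $t$ the traction that the substrate exerts on the coating. We assume only that the substrate is linear and supplies no power,

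$$\mathrm{Im}\,(\bar b\cdot t)\ge0 .\tag{2}$$

It may be anisotropic, fluid, finite, resonant or laterally structured. The coating enters through

$$\chi=\chi_{\rm D}+g\cdot b,\qquad t=Sb-g .\tag{3}$$

Here $\chi_{\rm D}$ is the response on a rigid substrate (Dirichlet condition), $g$ is the traction transmitted to that substrate, and $S$ is the dynamic stiffness of the coating seen from below. All three are explicit (SM). Write $g=g'+ig''$ and $S=S'-i\mathcal D$, where $\mathcal D$ is positive. Our first result is that every passive substrate obeys

$$\Gamma_-\le\Gamma\le\Gamma_+,\qquad
\begin{aligned}\Gamma_+&=\Gamma_{\rm D}+\frac A\omega\,g'\cdot\mathcal D^{-1}g',\\ \Gamma_-&=\Gamma_{\rm D}-\frac A\omega\,g''\cdot\mathcal D^{-1}g''.\end{aligned}\tag{4}$$

Equation (4) is exact for all $d$, $l$, $\omega$ and finite $Q$. Each bound is attained by a substrate that is rigid except for one undamped oscillator mode. Since the lower part of a coating can be counted as substrate, the interval never widens as $d$ grows, and it always contains the bulk value.

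We now turn to the regime of atomic force microscopy, where $\epsilon=k_0d\ll1$, and put $L=\ln(1/\epsilon)$. The error terms below are uniform in $d\ge l$ and $Q\ge1$. The bounds become

$$\Gamma_-=\Gamma_{\rm D}\,[1-O(\epsilon^2)],\qquad \Gamma_+=\Gamma_{\rm D}+\frac4\pi\,Q\,\Gamma_{\rm sw}\,[L+O(1)],\tag{5}$$

$$\Gamma_{\rm sw}=\frac{9-5\nu}{32}\,\frac{A}{\mu\omega d}.\tag{6}$$

Thus no substrate lowers friction appreciably below the rigid value. For $Q\gg1$ and $d\gg l$, this value is

$$\Gamma_{\rm D}=\Gamma^{\rm vis}\left[1-c_\nu\frac ld+O\!\left(\frac{l^3}{d^3}+\frac1{Q^2}+\epsilon^2\right)\right],\qquad \Gamma^{\rm vis}=\frac{(2-\nu)A\tau}{4\sqrt{2\pi}\,\mu l},\tag{7}$$

with $c_\nu>0$ given in the SM. $\Gamma^{\rm vis}$ is the viscous bulk friction of Refs. [3,7], which dominates the bulk value when $k_0Ql\ll1$.

The quantity $\Gamma_{\rm sw}$ is the damping by surface waves on a freestanding coating (Neumann condition),

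$$\Gamma_{\rm N}=\Gamma_{\rm D}+\Gamma_{\rm sw}\,[1+O(\epsilon+L/Q)].\tag{8}$$

For $\nu=1/4$ the coefficient in Eq. (6) is $31/128$, whereas Eq. (7) of Ref. [7] has $11/64$. The difference arises because the probe pulls on the surface and not on the midplane. It therefore also exerts a moment, which radiates flexural waves, as is familiar from plate acoustics [14]. At arbitrary $d/l$, the flexural term carries a factor $\exp[-\sqrt{6(1-\nu)}\,k_0l^2/2d]$. The smaller coefficient is thus the correct limit as $d\to0$, but it requires $d\ll k_0l^2$. For the parameters of Ref. [7], this length is $10^{-18}$ m.

According to Eq. (5), the surface-wave damping can be exceeded by a factor $(4/\pi)QL$. The mechanism is a resonance in which the substrate supplies the inertia, while the coating acts as a weakly damped spring. The factor $Q$ needs no special spatial design. Any tuned mode of lateral size $d$ that couples to $g$ produces it, and only the logarithm requires an optimized shape.

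Does this enhancement survive when the probe excites a spectrum of frequencies? Take a band $\omega_1<\omega<\omega_2$ with a fixed ratio $\omega_2/\omega_1$, and evaluate $\epsilon$ and $Q$ at $\omega_1$. For $Q\epsilon^2\le1$, every causal passive substrate obeys

$$\int_{\omega_1}^{\omega_2}d\omega\,(\Gamma-\Gamma_{\rm D})\le\frac{9-5\nu}{32}\,\frac{A}{\mu d}\,\big[L+O(\sqrt L)\big].\tag{9}$$

The prefactor cannot be lowered, since a single oscillator attains it as $\epsilon\to0$ and $Q\to\infty$. The right side is the surface-wave damping $\Gamma_{\rm sw}$ integrated over all frequencies from $\omega_1$ to $\sqrt{\mu/\rho}/d$. At best, a substrate moves all of this spectral weight into the band. In particular, it can come within a fixed factor of $\Gamma_+$ only on a fraction $O(1/Q)$ of the band.

These results fix the reach of friction. Equations (6) and (7) give

$$\frac{\Gamma_{\rm sw}}{\Gamma^{\rm vis}}=a\,\frac{Ql}{d},\qquad a=\frac{\sqrt{2\pi}\,(9-5\nu)}{8(2-\nu)},\tag{10}$$

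with $a\approx1.39$ for $\nu=1/4$. Inserting Eq. (10) into Eqs. (5) and (9), and using Eq. (7), yields Table I.

| Change relative to $\Gamma^{\rm vis}$ | Largest $d$ at which some substrate achieves it |
|---|---|
| Decrease by a small fraction $\phi$ | $c_\nu\, l/\phi$ |
| Doubling of the band average | $a\,\dfrac{\omega_1}{\omega_2-\omega_1}\,Ql\,\ln\dfrac1{k_0Ql}$ |
| Doubling at one frequency | $\dfrac{4a}{\pi}\,Q^2l\,\ln\dfrac1{k_0Q^2l}$ |

*Table I. Optimal depths, to leading order, for $Q\gg1$. Each entry requires $\epsilon\ll1$ at the listed depth. The first also requires $\phi\gg Q^{-2}+\epsilon^2$, and the second $Q\epsilon^2\le1$.*

The parameters of Ref. [7] are $l=1$ nm, $Q=10^4$ and $k_0=1\ {\rm m}^{-1}$. With these, the depth for an octave band is about 0.1 mm. The single-frequency depth is of order 0.1 m, where the asymptotic formula gives only an order of magnitude. The length $Ql$ found in Ref. [7] is therefore, up to a logarithm, the limit for all substrates under broadband excitation. In a narrow-band measurement, a resonance of the sample mount can act over much larger distances.

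The proof of Eq. (4) uses only that the coating is reciprocal and lossy. It therefore also applies to anisotropic or multilayer coatings and to normal oscillations. Our optimal substrates are idealized oscillators, and we have not shown that a stack of homogeneous layers can reach $\Gamma_+$. Closed forms for $d\gtrsim\lambda$, where Eq. (4) remains exact, and the extension to steady sliding are left open.

---

# Supplementary Material

## Energy balance and optimal bounds

We set $d=\mu=1$ and use the depth $y=-z\in[0,1]$. Let

$$\delta=\frac1Q,\qquad s=-i\omega,\qquad \vartheta=-\frac{\rho s^2}{1+s\tau},\qquad p=|\vartheta|,\qquad \sigma=\frac{9-5\nu}{32}.$$

At real frequencies, $\vartheta=\epsilon^2/(1-i\delta)$. With the real elasticity tensor $\mathsf C$, define $E(v,u)=\int\nabla\bar v:\mathsf C:\nabla u$ and $M(v,u)=\int\bar v\cdot u$, integrated over the coating. We abbreviate $E[u]=E(u,u)$ and $M[u]=M(u,u)$. The equation of motion and the boundary conditions read

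$$(1+s\tau)\,[E(v,u)-\vartheta M(v,u)]=\bar v(0)\cdot f+\bar v(1)\cdot t\quad\text{for all }v.\tag{S1}$$

Call a field *clamped* if it vanishes at $y=1$. For $v=u$ and real $\omega$, the imaginary part of the left side is $-\delta E[u]$, which is coercive on clamped fields by Korn's inequality. Hence $b=u(1)$ determines the solution uniquely.

We write $u=u_{\rm D}+w$. Here $u_{\rm D}$ is the clamped solution, and $w$ is the *free solution*, which has no load on top and satisfies $w(1)=b$. Define $g$ by $f\cdot w(0)=g\cdot b$, and let $Sb$ be the bottom traction of $w$. The symmetry of Eq. (S1) shows that $S$ is symmetric and that $u_{\rm D}$ has bottom traction $-g$. This is Eq. (3).

Testing the equations for $w$ and $u$ with these same fields gives

$$\bar b\cdot\mathcal Db=\delta E[w],\qquad \mathrm{Im}\,\chi=\delta E[u]+P,\qquad P=\mathrm{Im}(\bar b\cdot t).\tag{S2}$$

Thus $\mathcal D>0$, since rigid motions are not solutions at $\omega\ne0$.

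Put $\|b\|^2=\bar b\cdot\mathcal Db$, $\|v\|_*^2=\bar v\cdot\mathcal D^{-1}v$ and $X=\mathrm{Im}(\chi-\chi_{\rm D})$. With $b=b'+ib''$, Eq. (3) yields

$$X=g'\cdot b''+g''\cdot b',\qquad P=g'\cdot b''-g''\cdot b'-\|b\|^2 .\tag{S3}$$

Adding and subtracting these relations and completing squares, we find

$$\begin{aligned}X&=\|g'\|_*^2-\|b''-\mathcal D^{-1}g'\|^2-\|b'\|^2-P,\\ X&=-\|g''\|_*^2+\|b'+\mathcal D^{-1}g''\|^2+\|b''\|^2+P.\end{aligned}\tag{S4}$$

Since $P\ge0$, this proves Eq. (4).

To attain the bounds, let the substrate surface move only as $b=q\psi$, with a real shape $\psi$. Let $q$ be an undamped oscillator with spring constant $\kappa_s$ and mass $m_s$. Then $\psi\cdot t=-Bq$, where $B=\kappa_s-m_s\omega^2$ can be any real number. We have $P=0$ and

$$q=\frac{\psi\cdot g}{\psi\cdot S\psi+B},\qquad \chi-\chi_{\rm D}=\frac{(\psi\cdot g)^2}{\psi\cdot S\psi+B}.\tag{S5}$$

The choice $\psi=\mathcal D^{-1}g'$, $B=\psi\cdot g''-\psi\cdot S'\psi$ gives $q=i$. The choice $\psi=\mathcal D^{-1}g''$, $B=-\psi\cdot g'-\psi\cdot S'\psi$ gives $q=-1$. By Eq. (S4), these attain $\Gamma_+$ and $\Gamma_-$, respectively.

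For a fixed smooth shape $\psi$, the choice $B=-\psi\cdot S'\psi$ gives $X=Q\,\mathrm{Re}(\psi\cdot g)^2/E[w]$, where $w(1)=\psi$. As $\epsilon\to0$, $g$ and $E[w]$ tend to their static values. So $X$ is of order $Q$ whenever $\psi$ couples to the static traction.

## Fundamental solutions

A Fourier mode $e^{i\mathbf k\cdot\mathbf r_\parallel}$ has displacement $U$ along $\mathbf k$, $iW$ along the depth, and $V$ perpendicular to both. Put $h=(1-2\nu)/(2-2\nu)$ and $Y=4(1-h)=2/(1-\nu)$. The coupled longitudinal and transverse waves (PSV) obey

$$\begin{aligned}\partial_yU&=kW+T,&\partial_yT&=(Yk^2-\vartheta)U+(1-2h)kN,\\ \partial_yW&=-(1-2h)kU+hN,&\partial_yN&=-\vartheta W-kT.\end{aligned}\tag{S6}$$

The left column defines the reduced stresses $T$ and $N$ for any field. The energy of a mode is $E=\int_0^1(Yk^2|U|^2+|T|^2+h|N|^2)\,dy$. The remaining transverse wave (SH) obeys $\partial_y^2V=(k^2-\vartheta)V$, with $E=\int_0^1(k^2|V|^2+|\partial_yV|^2)\,dy$.

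Let $\Lambda_{ij}$ be the $2\times2$ blocks of the exponential of the coefficient matrix in Eq. (S6), acting on $(U,W;T,N)$. This is the usual transfer matrix [15]. Per unit tangential load,

$$S=(1+s\tau)\Lambda_{21}\Lambda_{11}^{-1},\qquad g=(\Lambda_{11}^{\sf T})^{-1}\begin{pmatrix}1\\0\end{pmatrix},\qquad G_{\rm D}=\frac{(\Lambda_{11}^{-1}\Lambda_{12})_{11}}{1+s\tau},\tag{S7}$$

where $G_{\rm D}$ is the surface compliance on a rigid substrate. For SH waves the blocks are the scalars $\cosh q_{\rm T}$, $\sinh(q_{\rm T})/q_{\rm T}$ and $q_{\rm T}\sinh q_{\rm T}$, in the order $\Lambda_{11},\Lambda_{12},\Lambda_{21}$, with $q_{\rm T}^2=k^2-\vartheta$.

Averaging over the direction of $\mathbf k$ turns each form quadratic in the load into

$$\langle F\rangle=\frac1{4\pi}\int_0^\infty dk\,k\,e^{-k^2l^2/2}\,(F_{\rm PSV}+F_{\rm SH}).\tag{S8}$$

For example, $\chi_{\rm D}=\langle G_{\rm D}\rangle$. Both bounds in Eq. (4) are thereby explicit one-dimensional integrals.

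At $\vartheta=0$, one recovers the static solution for a bonded layer [16]. Its compliance is $\tanh(k)/k$ for SH and $(1-\nu)\mathcal L(k)/k$ for PSV, where

$$\mathcal L=\frac{2\varkappa\sinh2k+4k}{2\varkappa\cosh2k+1+\varkappa^2+4k^2}<1,\qquad\varkappa=3-4\nu .$$

Inertia changes the clamped solution by a relative amount $O(\epsilon^2)$, as shown below. Expanding Eq. (S8) in $l$ then gives Eq. (7), with

$$c_\nu=\frac{\sqrt{2/\pi}}{2-\nu}\left[\ln2+(1-\nu)\int_0^\infty(1-\mathcal L)\,dk\right].$$

## The bounds for coatings thinner than the wavelength

From now on $l\le1$ and $\delta\le1$. We fix a small wave number $k_1$ and take $p$ sufficiently small. The constants $c$ and $C$ depend only on $\nu$.

For a single mode, Korn's inequality reads

$$E[u]\ge c\,\big(M[\partial_yu]+(1+k^2)M[u]\big)\quad\text{if $u$ is clamped or }k\ge k_1 .\tag{S9}$$

For $k\le k_1$, it follows by integrating the left column of Eq. (S6) from $y=1$. For $k\ge k_1$, it follows by rescaling slabs of thickness $k_1/k$, since no rigid motion has a nonzero wave number.

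In both cases $|u(0)|^2\le CE[u]/(1+k)$. Let $u_0$ be the real, static clamped solution for modulus $1$. Per unit load, $u_0$ and $u_{\rm D}$ therefore satisfy $E\le C/(1+k)$ and $M\le C/(1+k)^3$. Moreover, $(1+s\tau)u_{\rm D}$ differs from $u_0$ by a relative amount $O(p)$ in the energy norm. In particular, $\mathrm{Im}\,\chi_{\rm D}=\delta E[u_{\rm D}]\ge c\delta$.

A free solution is specified by its surface values $(U,W)=(\alpha,\beta)$ for PSV, or $V=\alpha$ for SH. By Eq. (S2) and the Cauchy–Schwarz inequality,

$$\|g'\|_*^2+\|g''\|_*^2=Q\,\langle r\rangle,\qquad r(k)=\max_w\frac{|\alpha|^2}{E[w]} .\tag{S10}$$

*Short waves, $k\ge k_1$.* Test Eq. (S1) with $\theta_n^2w$, where $\theta_n=(1-y)^n$. Taking the real part and using Eq. (S9) gives

$$E[\theta_nw]\le CM[\theta_{n-1}w]\le Ck^{-2}E[\theta_{n-1}w].$$

Applying this for $n=1,2$, together with the bound on surface values, yields $r\le Ck^{-5}$.

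*Long waves, $k\le k_1$.* Let $Z=\max_y(k|U|+|T|+|N|)$. We integrate Eq. (S6) from the surface, where $T=N=0$. The left column gives $W=\beta+O(Z)$ and $U=\alpha+k\beta y+O(Z)$. The right column then gives

$$(kU,T,N)=\big(k(\alpha+k\beta y),\,-\vartheta\alpha y,\,-\vartheta\beta y\big)+O\big((k+p)Z+kp|\beta|\big).$$

For small $k+p$, the error is smaller than the norm of the leading term by a factor $O(k+p)$. Hence $E[w]=E_0\,[1+O(k+p)]$, with

$$E_0=Yk^2\int_0^1|\alpha+k\beta y|^2dy+\frac{p^2}3\big(|\alpha|^2+h|\beta|^2\big).\tag{S11}$$

The same argument for SH gives $E_0=(k^2+p^2/3)|\alpha|^2$. Minimizing over $\beta$, we obtain, up to factors $1+O(k+p)$,

$$\frac1{r_{\rm PSV}}=Yk^2+\frac{p^2}3-\frac{3Y^2k^6}{4(Yk^4+hp^2)},\qquad \frac1{r_{\rm SH}}=k^2+\frac{p^2}3 .$$

For $k\le\sqrt p$, the first expression is $(Yk^2+p^2/3)[1+O(k^4/p^2)]$. For $k\ge\sqrt p$, it is $(Yk^2/4)[1+O(p^2/k^4)]$.

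In $\int dk\,k\,r$, these two ranges contribute $L/Y$ and $4L/Y$, and the SH wave contributes $2L$. All corrections, including the Gaussian factor and the short waves, are $O(1)$. Therefore

$$\langle r\rangle=\frac{2+5/Y}{4\pi}\,L+O(1)=\frac4\pi\sigma L+O(1).\tag{S12}$$

It remains to bound $g''$. By Eqs. (S11) and (S9), $M[w]/E[w]$ is at most $C/(k^4+p^2)$ for $k\le k_1$, and at most $C/k^2$ otherwise. Consequently,

$$\Omega=\Big\langle(1+k)^{-3}\max_w\frac{M[w]}{E[w]}\Big\rangle=O(1/p).\tag{S13}$$

Equations (S2) and (S3) give $\delta E[u_{\rm D}+w]=\mathrm{Im}\,\chi_{\rm D}+2g''\cdot b'+\|b\|^2$. Comparing the cross terms, and using that $u_{\rm D}$ is clamped, we have

$$g''\cdot b'=\delta\,\mathrm{Re}\,E(u_{\rm D},w)=\delta\,\mathrm{Re}\,[\vartheta M(u_{\rm D},w)].$$

Applying the Cauchy–Schwarz inequality to each mode yields $\|g''\|_*^2\le C\delta p^2\Omega=O(\delta\epsilon^2)$. Together with Eqs. (S10) and (S12), and $\mathrm{Im}\,\chi_{\rm D}\ge c\delta$, this proves Eq. (5).

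## The freestanding coating

Put $K=k^2$, $q_{\rm L}^2=K-h\vartheta$ and $\zeta=y-1/2$. The PSV solutions symmetric about the midplane are [17]

$$U=-kC_1\cosh q_{\rm L}\zeta+q_{\rm T}C_2\cosh q_{\rm T}\zeta,\qquad W=q_{\rm L}C_1\sinh q_{\rm L}\zeta-kC_2\sinh q_{\rm T}\zeta .$$

The antisymmetric ones follow by exchanging $\cosh$ and $\sinh$. A load on one face divides equally between the two types. Imposing $N=0$ on both faces gives $(1+s\tau)G_{\rm N}=G_s+G_a$, with

$$G_s=\frac{-\vartheta q_{\rm T}/2}{(2K-\vartheta)^2\tanh\frac{q_{\rm T}}2-4Kq_{\rm L}q_{\rm T}\tanh\frac{q_{\rm L}}2},$$

and $G_a$ given by the same expression with $\coth$ in place of $\tanh$. For SH waves, $(1+s\tau)G_{\rm N}=\coth(q_{\rm T})/q_{\rm T}$. Expansion yields

$$G_s=\frac1{YK-\vartheta+\dots},\qquad G_a=\frac{(K-\vartheta)/4}{-\vartheta+(K-\vartheta)(YK-\vartheta)/12+\dots}.$$

The dots are real power series in $(K,\vartheta)$, starting at degree two for $G_s$ and degree three for $G_a$. By Rouché's theorem, a small fixed disk in $K$ contains exactly the following four poles $K_j$, with residues $Z_j$.

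| Wave | $K_j$ | $Z_j$ |
|---|---|---|
| SH | $\vartheta$ | $1$ |
| Extensional | $\vartheta/Y$ | $1/Y$ |
| Flexural (two poles) | $\pm\sqrt{12\vartheta/Y}$ | $3/(2Y)$ each |

By the implicit function theorem, each entry is exact up to a factor $1+O(\sqrt\vartheta)$ that is a real power series in $\sqrt\vartheta$.

We choose $k_1^2$ inside this disk. After the poles are subtracted, $(1+s\tau)(G_{\rm N}-G_{\rm D})$ is analytic and bounded for $k\le k_1$. For $k\ge k_1$, the difference of the two solutions is a free solution with $E\le C/k$. The bound $r\le Ck^{-5}$ then gives $G_{\rm N}-G_{\rm D}=O(k^{-3})$, uniformly for small complex $\vartheta$. Integrating over $K$, we obtain

$$(1+s\tau)(\chi_{\rm N}-\chi_{\rm D})=-\frac1{8\pi}\sum_jZ_j\,e^{-K_jl^2/2}\ln(-K_j)+F(\sqrt\vartheta).\tag{S14}$$

Here $F$ is analytic near zero, has real Taylor coefficients, and is bounded uniformly in $l\le1$.

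At real frequencies, three poles lie above the positive axis at angles $O(\delta)$. For these, $\mathrm{Im}\ln(-K_j)=-\pi+O(\delta)$. For the fourth pole it is $O(\delta)$, and also $\mathrm{Im}\,F=O(\delta)$. Hence

$$\mathrm{Im}(\chi_{\rm N}-\chi_{\rm D})=\frac18\Big(1+\frac1Y+\frac3{2Y}\Big)+O(\epsilon+\delta L)=\sigma+O(\epsilon+\delta L),$$

which is Eq. (8). The first two terms in parentheses alone give $11/64$ at $\nu=1/4$.

In the limit $\delta\to0$, only the three poles contribute to the imaginary part, for any $l$. The Gaussian at the flexural pole is the suppression factor quoted in the main text.

For real $s=\gamma>0$, we have $\vartheta=-p$, and Eq. (S14) instead gives

$$(1+\gamma\tau)(\chi_{\rm N}-\chi_{\rm D})=\frac\sigma\pi\ln\frac1p+O(1).\tag{S15}$$

## The bound for a frequency band

Let $b=R(s)v$ be the response of the whole sample to an extra traction $v$ on the interface, so that $t=Sb-v$. Under the probe, $b=Rg$. For a causal passive substrate, $R$ is analytic for $\mathrm{Re}\,s>0$, is real for real $s$, and takes its boundary values at $s=-i\omega$. Passivity in this half plane means $\mathrm{Re}(\bar s\,\bar b\cdot t)\le0$. Constants may now depend on $\omega_2/\omega_1$, and we assume $Q\ge1$ throughout the band.

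*Reduction to a fixed load.* At real $\omega$, define the Hermitian form

$$\Pi[v]=\mathrm{Im}(\bar v\cdot Rv)=P+\|Rv\|^2 .$$

It is nonnegative, and $\Pi[v]\le\|v\|_*\|Rv\|$ implies $\Pi[v]\le\|v\|_*^2$.

Let $g_0$ be the real traction transmitted by $u_0$, and put $j=g-g_0$. Testing the equation for $u_0$ with a free solution gives

$$j\cdot b=E(u_0,w)=\vartheta M(u_0,w).\tag{S16}$$

By Eq. (S13), $\|j\|_*^2\le CQp^2\Omega=O(Q\epsilon^2)$. Equation (S3) reads $X=\Pi[g]+2g''\cdot b'$, and $\|g''\|_*\le\|j\|_*$ because $g_0$ is real. The triangle inequality for $\sqrt\Pi$ then gives

$$X\le\big(\sqrt{\Pi[g]}+\|j\|_*\big)^2\le\big(\sqrt{\Pi[g_0]}+2\|j\|_*\big)^2 .\tag{S17}$$

*Sum rule.* With $b=R(s)g_0$, the function $H(s)=s\,g_0\cdot b$ satisfies

$$\mathrm{Re}\,H\ge\mathrm{Re}(\bar s\,\bar b\cdot Sb)\ge0\qquad(\mathrm{Re}\,s>0).$$

Its boundary values are $\mathrm{Re}\,H(-i\omega)=\omega\Pi[g_0]$, even in $\omega$. A nonnegative harmonic function is at least as large as the Poisson integral of its boundary values. For $\gamma>0$, therefore,

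$$\frac2\pi\int_0^\infty\frac{\omega\,\Pi[g_0]}{\omega^2+\gamma^2}\,d\omega\le g_0\cdot R(\gamma)g_0\le g_0\cdot S(\gamma)^{-1}g_0 .\tag{S18}$$

The last step uses $b\cdot S(\gamma)b\le g_0\cdot b$ and the Cauchy–Schwarz inequality.

At $s=\gamma$, we have $b\cdot Sb\ge pM[w]$, so Eq. (S16) gives $j\cdot S^{-1}j=O(p)$. Also, $g\cdot S^{-1}g=\chi_{\rm N}-\chi_{\rm D}$. By Eq. (S15), the right side of Eq. (S18) is thus at most $(\sigma/\pi)\ln(1/p)+O(1)$.

Choose $\gamma=\omega_1/L$. Then $\ln(1/p)=2L+O(\ln L)$, and $\omega^2/(\omega^2+\gamma^2)\ge1-L^{-2}$ in the band. It follows that

$$\int_{\omega_1}^{\omega_2}\Pi[g_0]\,\frac{d\omega}\omega\le\sigma L+O(\ln L).$$

Equation (S17) and $Q\epsilon^2\le1$ now yield $\int X\,d\omega/\omega\le\sigma L+O(\sqrt L)$, which is Eq. (9).

*Optimality.* Let $w_0$ be the static free solution with the following surface values per unit Fourier amplitude of $f$, and zero for all other $k$:

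$$\begin{aligned}
&\text{SH:}&&\alpha=1/k^2,&&\epsilon<k<k_1,\\
&\text{PSV:}&&(\alpha,\beta)=(1,0)/(Yk^2),&&\epsilon<k<\sqrt\epsilon,\\
&\text{PSV:}&&(\alpha,\beta)=(4,-6/k)/(Yk^2),&&\sqrt\epsilon<k<k_1 .
\end{aligned}$$

Put $\psi=w_0(1)$ and $E_\psi=E[w_0]$. In each range, Eq. (S11) with $p=0$ gives $E_0=\alpha$. Hence

$$\psi\cdot g_0=\frac{2\sigma}\pi L+O(1),\qquad E_\psi=\frac{2\sigma}\pi L+O(1),\qquad M[w_0]=O(\epsilon^{-2}).$$

Within the band, let $w$ be the free solution with $w(1)=\psi$. The field $w-w_0$ is clamped, so Eq. (S9) gives $M[w-w_0]\le Cp^2M[w_0]$. Testing the equation for $w$ with $w_0$, and using Eq. (S16), we obtain

$$\psi\cdot S\psi=(1-i\omega\tau)E_\psi-\rho\omega^2M[w_0]+O(\epsilon^2),\qquad\psi\cdot g=\psi\cdot g_0+O(\epsilon).$$

In Eq. (S5), take $\kappa_s=0$ and $m_s=E_\psi/\omega_0^2-\rho M[w_0]$, with $\omega_0=\sqrt{\omega_1\omega_2}$. This mass is positive for large $L$. Then

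$$\chi-\chi_{\rm D}=\frac{[\psi\cdot g_0+O(\epsilon)]^2}{E_\psi\,(1-i\omega\tau-\omega^2/\omega_0^2)+O(\epsilon^2)} .$$

The errors in the numerator and denominator change $\int X\,d\omega/\omega$ by $O(\epsilon\ln Q)$ and $O(Q\epsilon^2)$, respectively. Both are bounded for $Q\epsilon^2\le1$. As $Q\to\infty$, the resonance lies within the band, and

$$\int_{\omega_1}^{\omega_2}X\,\frac{d\omega}\omega=\frac\pi2\,\frac{(\psi\cdot g_0)^2}{E_\psi}\,[1+o(1)]=\sigma L\,[1+o(1)].$$

The prefactor in Eq. (9) is therefore optimal.
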